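# Well-posedness up to the scaling threshold for a Schrödinger equation with quadratic derivative nonlinearity

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

For $\lambda,\mu\in\mathbb C$ we study, on the real line,
$$\mathcal Lu=\partial_xQ(u),\quad u(0)=\phi,\qquad \mathcal L=i\partial_t+\tfrac12\partial_x^2,\quad Q(u)=\lambda u^2+\mu|u|^2. \tag{1}$$
The equation is invariant under $u^\nu(t,x)=\nu u(\nu^2t,\nu x)$, so the critical Sobolev index is $-1/2$. Put
$$\kappa=2\lambda+\bar\mu,\qquad \ell(z)=2\lambda z+\mu\bar z,\qquad \Phi(x)=\int_0^x\phi .$$
Note that $\operatorname{Re}\ell(z)=\operatorname{Re}(\kappa z)$.

### Known results

Christ [C] showed that (1) is ill-posed in every $H^s$ when $\mu=0\ne\lambda$. Ozawa [O] used a gauge transformation to solve a related equation for $H^1$ data with bounded primitive.

To my knowledge, the best low-regularity results for (1) are those of Akase [A]. Let $X^s$ be the space of $\phi\in H^s$ such that $\Phi$ is bounded and has a limit at $-\infty$. Akase proved:

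- local well-posedness in $X^s$ for $s\ge0$, with Lipschitz flow;
- uniqueness in $C_tX^s$ for $s>1/2$, and uniqueness as a limit of smoother solutions for $0\le s\le1/2$;
- when $\kappa=0$, global well-posedness in $X^s$ for $s\ge0$ and in $H^s$ for $s\ge1$.

Kondo and Okamoto [KO] recently showed that, for $s>5/2$, local well-posedness in all of $H^s$ holds exactly when $\kappa=0$. When $\kappa\neq0$, a dense set of data has no $H^s$ solution.

### New results

Throughout, $2\le p<\infty$. Let $F^{s,p}$ be the Fourier–Lebesgue space with norm $\|\langle\xi\rangle^s\hat\phi\|_{L^p}$, and let $F^p=F^{0,p}$. The scaling-subcritical range is $s>-1/p$. In this range $\Phi$ is a continuous function.

Let $M_p$ be the Banach algebra of bounded continuous functions $m$ for which $f\mapsto mf$ is bounded on $F^p$. These are the continuous $L^p$ Fourier multipliers. Define $X^{s,p}$ by the norm
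$$\|\phi\|_{X^{s,p}}=\|\phi\|_{F^{s,p}}+\|\Phi\|_{M_p}.$$
Since $\|m\|_{M_2}=\|m\|_\infty$, Akase's $X^s$ is a closed subspace of $X^{s,2}$.

A *solution* on an interval $I$ is a distributional solution in $C(I;\mathcal S')\cap L^2_{\rm loc}(I\times\mathbb R)$. It is *regular* if it lies in $C(I;H^k)$ for all $k$.

We call (1) *Lipschitz well-posed* in $X^{s,p}$ if each open ball admits a time $T>0$ and a Lipschitz map into $C([-T,T];X^{s,p})$ that sends data to solutions, and sends data in $\bigcap_kF^{k,p}$ to regular solutions. Such data are dense, so the map is unique by Theorem 2(b).

**Theorem 1.** *Let $2\le p<\infty$ and $s>-1/p$. Then (1) is Lipschitz well-posed in $X^{s,p}$ if and only if $s\ge0$ or $\mu=0$. If $s<0$ and $\mu\ne0$, the flow is not uniformly continuous on any ball about $0$, for any $T>0$. The same classification holds in $X^s$, $s>-1/2$.*

Akase's main theorem corresponds to $p=2$, $s\ge0$. For all $\lambda,\mu$, Theorem 1 comes arbitrarily close to scaling, because $F^p$ scales like $H^{1/p-1/2}$. Functions of bounded variation are $L^p$ multipliers, so the theorem covers all data in $L^1\cap L^r$, for any $r>1$. For example, it allows singularities $|x|^{-\alpha}$ for all $\alpha<1$, whereas $L^2$ requires $\alpha<1/2$.

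The next theorem weakens the condition on the primitive and strengthens uniqueness. Put
$$[\phi]_p=\|\phi\|_{F^p}+\|e^{\ell(\Phi)}\|_{M_p}+\|e^{-\ell(\Phi)}\|_{M_p}.$$
For $\phi\in L^2$, finiteness of $[\phi]_2$ is the single real condition, of Mizohata type,
$$\sup_x|\operatorname{Re}(\kappa\Phi(x))|<\infty. \tag{M}$$

**Theorem 2.** *(a) For each $R$ there is $T=T(R,p,\lambda,\mu)>0$ with the following property. If $s\ge0$, $\phi\in F^{s,p}$ and $[\phi]_p\le R$, then (1) has a solution $u\in C([-T,T];F^{s,p})$. It is the limit of the regular solutions with frequency-truncated data. On $\{[\phi]_p\le R\}$, the map $\phi\mapsto u$ is continuous for the $F^{s,p}$ topology.*

*(b) If $\phi\in L^2$ satisfies (M), the solution belongs to $C_tL^2\cap L^4_tL^3_x$ and is unique in this class. It is unique in $C_tH^s$, with no auxiliary condition, if $s>1/10$, or if $\mu=0$ and $s\ge0$.*

**Theorem 3.** *Let $\kappa=0$ and $\mu\neq0$. Then (1) is globally well-posed in $H^s$ if and only if $s>-1/2$. More precisely, let $T>0$.*

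*(a) If $s>-1/2$, the solution map on Schwartz data extends uniquely to a continuous map $H^s\to C([-T,T];H^s)$ whose values are solutions. It is also continuous from $X^s$ to $C([-T,T];X^s)$.*

*(b) If $s\le-1/2$, the solution map on Schwartz data is discontinuous at $0$ as a map from $H^s$ to $C([-T,T];H^s)$.*

This lowers Akase's threshold $s\ge1$ to the optimal one.

I do not decide whether a merely continuous flow exists for $s<0$ when $\mu\kappa\ne0$. I also do not claim that $1/10$ is optimal.

### Results quoted

Besides standard linear estimates and global solvability of the cubic NLS in Schwartz space, we use three results. Write $S(t)=e^{it\partial_x^2/2}$, and let a tilde denote the space-time Fourier transform.

**(G)** [G, Corollary 2]. The space-time Fourier transform of $Sf_1\,\overline{Sf_2}\,Sf_3$ has $L^p(\mathbb R^2)$ norm at most $C_p\prod_j\|f_j\|_{F^p}$.

**(HKV)** [HKV, Theorems 1.1 and 1.2]. Let $-1/2<s<0$, and let $q_n$ be Schwartz solutions of $iq_t+q_{xx}=2|q|^2q$ whose data converge in $H^s$. Then, for each $T$, the $q_n$ converge in $C([-T,T];H^s)$ and in the norm
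$$\|q\|_{L^2_{\rm ul}}=\sup_j\|q\|_{L^2([-T,T]\times[j,j+1])}.$$

**(DZ)** [DZ]. A Schwartz solution of the same equation satisfies $t^{1/2}|q(t,x)|=\alpha(x/t)+o(1)$ as $t\to+\infty$, uniformly in $x$. Here $\alpha$ is continuous and $\alpha(0)^2=-\frac1{4\pi}\log(1-|r(0)|^2)$, where $r$ is the reflection coefficient.

By the definition of $r$, we have $r(0)=0$ exactly when the real-linear transfer map $\psi(-\infty)\mapsto\psi(+\infty)$ of the equation $\psi'=q(0,x)\bar\psi$ is complex-linear.

The gauge transformation comes from [O, A]. The Cole–Hopf transformation for $\mu=0$ is classical; see [CGKO]. Section 3 uses Strichartz estimates on frequency-dependent time intervals, as in [KT]. Section 5.2 adapts the Galilean and small-dispersion arguments of [KPV, CCT].

## 2. Notation and the gauge identity

We normalize Fourier transforms so that $\widehat{fg}=\hat f*\hat g$. Constants may depend on $p,\lambda,\mu$.

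Let $A=\mathcal FL^1$, so that $A\subset M_p\subset L^\infty$. The algebra $M_p$ also acts on $F^{p'}=\mathcal FL^{p'}$. It is stable under conjugation and under convolution with $L^1$ functions.

Fix an even $\chi\in C_c^\infty((-2,2))$ with $0\le\chi\le1$ and $\chi=1$ on $[-1,1]$. For $K\ge1$, let $P_K$ and $J_K$ have symbols $\chi(\xi/K)$ and $(1-\chi(\xi/K))/(i\xi)$. Then
$$\Phi=P_K\Phi+J_K\phi,\qquad \|J_Kf\|_A\lesssim K^{-1/p}\|f\|_{F^p}. \tag{2}$$
For $s>-1/p$ we have $F^{s,p}\subset H^{-1/2}$. By local smoothing, $f\mapsto Sf$ is therefore continuous from $F^{s,p}$ to $L^2_{\rm loc}(\mathbb R^2)$.

Define
$$V(u)=\tfrac12\ell(u)^2-2\lambda Q(u)+\mu\overline{Q(u)}=|\mu|^2|u|^2+\tfrac12\mu\bar\kappa\,\bar u^2 .$$

**Lemma 4.** *Let $u,U$ be $C^1$ in $t$ and $C^2$ in $x$. Set $\Lambda=\ell(U)$, $v=e^{-\Lambda}u$, $z=U_x-u$ and $y=U_t-\frac i2u_x+iQ(u)$. Then*
$$\mathcal Lu-\partial_xQ(u)=e^\Lambda(\mathcal Lv-V(u)v)+\big[i\ell(y)+\tfrac12\ell(z_x)-\ell(u)\ell(z)-\tfrac12\ell(z)^2\big]u+\ell(z)u_x .$$

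*Proof.* The product rule gives
$$\mathcal Lu=e^\Lambda\mathcal Lv+(i\Lambda_t+\tfrac12\Lambda_{xx}-\tfrac12\Lambda_x^2)u+\Lambda_xu_x .$$
Insert $\Lambda_x=\ell(u)+\ell(z)$ and
$$i\Lambda_t+\tfrac12\Lambda_{xx}=\mu\bar u_x+2\lambda Q-\mu\bar Q+i\ell(y)+\tfrac12\ell(z_x).$$
Then subtract $\partial_xQ=\ell(u)u_x+\mu u\bar u_x$. ∎

For a solution $u\in C_tL^2$, define its *potential*
$$U=\Phi+\int_0^t\big(\tfrac i2u_x-iQ(u)\big)dt'.$$
Then $U-\Phi\in C^1_tH^{-1}$ and $U_x=u$. Hence $U-\Phi\in C_tH^1$ and $\mathcal LU=Q(u)$. Splitting frequencies gives
$$U-\Phi=J_K(u-\phi)+\int_0^tP_K\big(\tfrac i2u_x-iQ(u)\big)dt'. \tag{3}$$
If $u$ is regular, Lemma 4 gives the system
$$\mathcal Lv=V(u)v,\qquad \mathcal LU=Q(u),\qquad u=e^{\ell(U)}v. \tag{4}$$

## 3. Uniqueness

We work on a compact time interval and assume (M). Then $\operatorname{Re}\ell(U)$ is bounded for every solution in $C_tL^2$.

**Step 1: solutions in $C_tL^2\cap L^4_tL^3_x$ satisfy (4).** Put $u_n=P_nu$, $\Lambda_n=\ell(P_nU)$, $v_n=e^{-\Lambda_n}u_n$ and $r_n=P_nQ(u)-Q(u_n)$. Lemma 4, with $z=0$ and $y=-ir_n$, gives
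$$\mathcal Lv_n-V(u_n)v_n=\partial_x(e^{-\Lambda_n}r_n)+2\mu e^{-\Lambda_n}\operatorname{Re}(\bar u_nr_n).$$
We have $u_n\to u$ in $L^2_{t,x}\cap L^3_{t,x}$ and $r_n\to0$ in $L^1_{t,x}\cap L^{3/2}_{t,x}$. By (2), $\Lambda_n-\ell(U)\to0$ uniformly. Thus $v=e^{-\ell(U)}u\in C_tL^2$ satisfies
$$\mathcal Lv=V(u)v\in L^{4/3}_tL^1_x.$$
The Strichartz estimate gives $v\in L^4_tL^\infty_x$.

If $\mu=0$, then $V=0$ and the last term in the equation for $v_n$ vanishes. In that case the argument needs only $u\in C_tL^2$.

**Step 2: differences.** Take two such solutions with the same datum. Put $\rho=|v_1|+|v_2|$ and $e=|v_1-v_2|+\rho|U_1-U_2|$. Since $\operatorname{Re}\ell(U_j)$ is bounded,
$$|V(u_1)v_1-V(u_2)v_2|\lesssim\rho^2e,\qquad |Q(u_1)-Q(u_2)|\lesssim\rho e.$$
Let $d=\sup_{|t|\le\tau}(\|v_1-v_2\|_2+\|U_1-U_2\|_\infty)$. Apply the $L^2$ estimate to the first equation in (4) and the $L^1\to L^\infty$ dispersive estimate to the second. This yields
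$$d\lesssim\tau^{1/2}\big(\|\rho\|_{L^4L^\infty}^2+\|\rho\|_{L^\infty L^2}\big)\big(1+\|\rho\|_{L^\infty L^2}\big)\,d .$$
So $d=0$ for small $\tau$, and iteration gives $u_1=u_2$.

**Step 3: solutions in $C_tH^s$ with $s>1/10$ lie in $L^{12}_tL^3_x$.** We may assume $s<1/2$. For dyadic $M\ge2$ put $u_M=(P_M-P_{M/2})u$ and
$$b_M=\|P_1u\|_{L^{12}L^3}+\sum_{2\le M'\le M}\|u_{M'}\|_{L^{12}L^3}.$$
Each $b_M$ is finite by Bernstein's inequality.

For $M\ge32$ write $u=u_{\rm lo}+u_{\rm hi}$ with $u_{\rm lo}=P_{M/16}u$. The term $Q(u_{\rm lo})$ does not contribute to the equation for $u_M$. We have $\|Q(u_{\rm hi})\|_1\lesssim M^{-2s}$, and the cross terms have $L^{6/5}$ norm $\lesssim M^{-s}\|u_{\rm lo}\|_3$.

On an interval $I$ of length at most $\delta$, the Strichartz estimate with forcing in $L^{4/3}L^1+L^{6/5}L^{6/5}$ gives
$$\|u_M\|_{L^{12}_IL^3}\lesssim M^{-s}+\delta^{3/4}M^{1-s}\big(M^{-s}+\|u_{\rm lo}\|_{L^{12}_IL^3}\big).$$
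Choose $0<\eta<10s-1$ and $\delta^{3/4}=M^{s-1-\eta}$. Summing twelfth powers over $O(\delta^{-1})$ intervals gives
$$b_M\le(1+CM^{-\eta})\,b_{M/2}+CM^{(1-10s+\eta)/9}.$$
Both exponents are negative, so $\sup_Mb_M<\infty$.

Since $L^{12}_tL^3_x\subset L^4_tL^3_x$, the uniqueness claims of Theorem 2(b) follow. ∎

## 4. Construction of solutions for $s\ge0$

There are two obstacles when $p>2$. First, $Q(u)$ need not be in $L^1$, so the dispersive estimate does not control $U$. We use (3) instead. Second, the gauge factor remains in the cubic term and does not decay. We place it in an algebra of space-time multipliers.

### 4.1. Function spaces

A *weight* is an even continuous function $w\ge1$ of polynomial growth such that $w(\xi+\eta)\le w(\xi)w(\eta)$ and $w\le2$ on $[-1,1]$. All constants in this subsection are independent of $w$.

Let $\Box_j$, $j\in\mathbb Z$, be the spatial frequency projections given by the integer translates of an even bump in $C_c^\infty((-1,1))$ that form a partition of unity.

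Let $\mathcal A$ be the unital Banach algebra of functions
$$m(t,x)=m_*(x)+\int e^{i\tau t}m_\tau(x)\,d\tau,\qquad \|m\|_{\mathcal A}=\|m_*\|_{M_p}+\int\|m_\tau\|_{M_p}\,d\tau,$$
where the integral is a Bochner integral. It contains $M_p$ and $\mathcal FL^1(\mathbb R^2)$, and it embeds in $C_b(\mathbb R;M_p)$. Spatial convolution with an $L^1$ function is bounded on it.

For $r\in\{1,p\}$ and $q\in\{p,p'\}$ define
$$\|f\|_{F_w}=\|w\hat f\|_p,\qquad \|f\|_{B_r}=\big\|w(j)\|\Box_jf\|_{\mathcal A}\big\|_{\ell^r_j},$$
$$\|G\|_{Y_q}=\|w(\xi)\tilde G\|_{L^p_\tau L^q_\xi},\qquad \|v\|_Z=\|w(\xi)\tilde v(\sigma-\tfrac12\xi^2,\xi)\|_{L^1_\sigma L^p_\xi}.$$
Each $v\in Z$ is a superposition of modulated free waves:
$$v=\int e^{i\sigma t}S(t)f_\sigma\,d\sigma,\qquad \|v\|_Z=\int\|f_\sigma\|_{F_w}\,d\sigma. \tag{5}$$
In particular $Z\subset L^2_{\rm loc}$. If $p=2$, then also $Z\subset L^{12}_tL^3_x$. The norms of $F_w$, $B_r$ and $Y_q$ are invariant under conjugation.

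**Lemma 5.** *Let $K\ge1$ and $0<T\le1/2$.*

*(a) $\|mf\|_E\lesssim\|m\|_{B_1}\|f\|_E$ for $E=B_1,\ B_p,\ Y_p,\ Y_{p'},\ C_b(\mathbb R;F_w)$.*

*(b) For $f=f(x)$ and $v\in Z$,*
$$\|f\|_{B_p}+\|\chi(t)S(t)f\|_Z\lesssim\|f\|_{F_w},\qquad \|v\|_{C_bF_w}+\|v\|_{B_p}+\|\chi(t)v\|_{Y_p}\lesssim\|v\|_Z.$$

*(c) $\|J_Kf\|_{B_1}\lesssim K^{-1/p}\|f\|_{B_p}$.*

*(d) We have*
$$\Big\|\chi(t/T)\int_0^tS(t-t')G\,dt'\Big\|_Z\lesssim T^{1/p}\|G\|_{Y_p},$$
$$\Big\|\chi(t/T)\int_0^tP_KG\,dt'\Big\|_{B_1\cap C_bA}\lesssim KT^{1/p}\|G\|_{Y_p+Y_{p'}}.$$

*Proof.* (a) The product $\Box_km\,\Box_jf$ has spatial spectrum within distance $2$ of $j+k$, where $w\lesssim w(j)w(k)$. Young's inequality for sequences gives the cases $E=B_r$.

If $a\in M_p$ has spectrum in $[k-1,k+1]$, the spectra of the functions $a\,\Box_jf$ have bounded overlap. Therefore
$$\|w\,\widehat{af}\|_q\lesssim w(k)\|a\|_{M_p}\|w\hat f\|_q,\qquad q\in\{p,p'\}.$$
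Multiplication by $e^{i\tau t}$ is an isometry of the remaining spaces. Integrate in $\tau$ and sum in $k$.

(b) Use (5), Minkowski's inequality, and the bounds $\|\Box_jf\|_A\lesssim\|\hat f\|_{L^p(j-1,j+1)}$ and
$$\|\Box_jv\|_{\mathcal A}\le\|\widetilde{\Box_jv}\|_{L^1}\lesssim\int\|\hat f_\sigma\|_{L^p(j-1,j+1)}\,d\sigma.$$
For the terms with a time cutoff, note that $\chi(t)S(t)f$ has Fourier transform $\hat\chi(\tau+\xi^2/2)\hat f(\xi)$.

(c) Near $\xi=j$, the symbol of $J_K$ and its first two derivatives are $O((K+|j|)^{-1})$. So on $\Box_jf$ the operator $J_K$ is convolution with a kernel of $L^1$ norm $O((K+|j|)^{-1})$. This sequence has $\ell^{p'}$ norm $O(K^{-1/p})$.

(d) Put
$$a_\sigma(t)=\chi(t/T)\frac{e^{i\sigma t}-1}{i\sigma}=t\chi(t/T)\int_0^1e^{i\theta\sigma t}\,d\theta.$$
Then $\|a_\sigma\|_A\lesssim\min(T,|\sigma|^{-1})$, whose $L^{p'}_\sigma$ norm is $O(T^{1/p})$.

Write $G=\int e^{i\sigma t}S(t)G_\sigma\, d\sigma$, so that $\int\|G_\sigma\|_{F_w}^p\,d\sigma=\|G\|_{Y_p}^p$. The first expression equals $\int a_\sigma(t)S(t)G_\sigma\, d\sigma$, and Hölder's inequality gives the bound.

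For the second, write $G=\int e^{i\tau t}G^\tau d\tau$. The expression equals $\int a_\tau(t)P_KG^\tau d\tau$. Hölder's inequality in $\tau$ and on $|\xi|\le2K$ bounds its space-time Fourier transform in $L^1(w\,d\tau\,d\xi)$. That norm controls both $B_1$ and $C_bA$. ∎

**Lemma 6.** *We have*
$$\|v_1\bar v_2v_3\|_{Y_p}\lesssim\prod_{j=1}^3\|v_j\|_Z,\qquad \|\chi(t)v_1v_2\|_{Y_p}+\|\chi(t)v_1\bar v_2\|_{Y_p+Y_{p'}}\lesssim\|v_1\|_Z\|v_2\|_Z .$$

*Proof.* By (5) we may take $v_j=Sf_j$. Put $h_j=w|\hat f_j|$. Since $w$ is submultiplicative, the first bound follows from (G) applied to the functions with Fourier transforms $h_j$.

The weighted Fourier transforms of the two quadratic terms are bounded by
$$b_1(\tau,\xi)=\int|\hat\chi(\tau+\tfrac14\xi^2+\eta^2)|\,h_1(\tfrac\xi2+\eta)h_2(\tfrac\xi2-\eta)\,d\eta,$$
$$b_2(\tau,\xi)=\int|\hat\chi(\tau+\xi\eta)|\,h_1(\eta+\tfrac\xi2)h_2(\eta-\tfrac\xi2)\,d\eta .$$
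Both kernels have $\tau$-integral $O(1)$. Their $\eta$-integrals are $O(1)$ and $O(|\xi|^{-1})$ respectively. Schur's test for fixed $\xi$, followed by integration in $\xi$, gives
$$\|b_1\|_{L^p}+\|1_{|\xi|\ge1}b_2\|_{L^p}\lesssim\|h_1\|_p\|h_2\|_p.$$

The second kernel maps $L^{p/2}_\eta$ to both $L^{p/2}_\tau$ and $L^\infty_\tau$ with norm $O(|\xi|^{2/p-1})$. Hence
$$\|b_2(\cdot,\xi)\|_{L^p_\tau}\lesssim|\xi|^{2/p-1}\|h_1\|_p\|h_2\|_p .$$
Since $(1-2/p)p'<1$, this bounds $1_{|\xi|<1}b_2$ in $L^{p'}_\xi L^p_\tau$. That space embeds in $L^p_\tau L^{p'}_\xi$ by Minkowski's inequality. ∎

### 4.2. The data

Let $g=e^{\ell(\Phi)}$.

**Lemma 7.** *For each $R$ there is $R'$, independent of $s$, with the following property. Let $s\ge0$, $[\phi]_p\le R+1$ and $\|\phi\|_{F^{s,p}}\le D$. For some $\varepsilon=\varepsilon(s,R,D)>0$, the function $w=(1+\varepsilon|\xi|)^s$ is a weight and*
$$\|\phi\|_{F_w}+\|g\|_{B_1}+\|g^{-1}\|_{B_1}\le R'. \tag{6}$$

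*Proof.* Write $g^{\pm1}=h_\pm e^{\pm\ell(J_1\phi)}$ with $h_\pm=e^{\pm\ell(P_1\Phi)}$. By (2), $\|h_\pm\|_{M_p}\le C(R)$.

We have $h_\pm'=\pm\ell(P_1\phi)h_\pm$, and every derivative of $P_1\phi$ lies in $A$. Thus $\|h_\pm^{(k)}\|_{M_p}\le C_k(R)$, and consequently
$$\|\Box_jh_\pm\|_{M_p}\le C_k(R)\langle j\rangle^{-k}\quad\text{for all }k.$$
Also $\|J_1\phi\|_{B_1}\lesssim\|\phi\|_{F_w}$ by Lemma 5.

It follows that the left side of (6) is at most some $C_0(R)$ when $w=1$. It is at most $C(s,R,D)$ for a fixed weight $w_0=(1+\varepsilon_0(s)|\xi|)^s$. For $s>0$ we have
$$(1+\varepsilon|\xi|)^s\le2+C_s\varepsilon^sw_0(\xi).$$
Take $R'=2C_0(R)+1$ and $\varepsilon$ small. ∎

### 4.3. The fixed point

For $(v,W)\in Z\times B_1$ put $m=ge^{\ell(W)}$ and $u=mv$. We interpret
$$V(u)v=|\mu|^2|m|^2\,|v|^2v+\tfrac12\mu\bar\kappa\,\bar m^2\,\overline{|v|^2v},\qquad Q(u)=\lambda m^2v^2+\mu|m|^2|v|^2 .$$
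Define $\Gamma=(\Gamma_1,\Gamma_2)$ by
$$\Gamma_1=\chi(t)S(t)(g^{-1}\phi)-i\chi(t/T)\int_0^tS(t-t')V(u)v\,dt',$$
$$\Gamma_2=J_K(u-\phi)+\chi(t/T)\int_0^tP_K\big(\tfrac i2u_x-iQ(u)\big)dt'.$$
Since $T\le1/2$, a factor $\chi(t')$ may be inserted in the last integral.

Assume (6), and consider the set
$$\|v\|_Z\le1+CR'^2,\qquad \|W\|_{B_1}\le1.$$
By Lemmas 5 and 6, the Duhamel term in $\Gamma_1$ has norm and Lipschitz constant at most $C(R)T^{1/p}$ on this set. For $\Gamma_2$ the corresponding bound is $C(R)(K^{-1/p}+K^2T^{1/p})$.

Choose $K=K(R)$ large and then $T=T(R)$ small. Then $\Gamma$ maps the set to itself and has Lipschitz constant at most $1/2$. Its fixed point is a Lipschitz function of $(\phi,g,g^{-1})\in F_w\times B_1\times B_1$. It satisfies $u\in C_tF_w$ and $W\in C_tA$.

The set for any weight is contained in the set for $w=1$. So the fixed point does not depend on the weight.

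At $t=0$ we have $W(0)=J_K((e^{\ell(W(0))}-1)\phi)$. By (2),
$$\|W(0)\|_{M_p}\le C(R)K^{-1/p}\|W(0)\|_{M_p}.$$
Hence $W(0)=0$ and $u(0)=\phi$.

### 4.4. The fixed point solves (1)

First let $\phi\in\bigcap_kF^{k,p}$, and restrict to $|t|\le T$. By Lemma 7 and independence of the weight, $u,v,W\in C_tF^{k,p}$ for every $k$. Since $\mathcal Lv=V(u)v$, also $v\in C^1_tF^{k,p}$.

We claim that $W\in C^1_tA$. By the equation $W=\Gamma_2$, the function $W-J_K(e^{\ell(W)}gv(t))$ belongs to $C^1_tA$. The real derivative of this expression with respect to $W\in A$ is $h\mapsto h-J_K(\ell(h)u(t))$. This is invertible by (2), since $K$ is large. The implicit function theorem proves the claim.

Put $U=\Phi+W$ and $\mathcal E=\mathcal Lu-\partial_xQ(u)\in C_tF^p$. Differentiate $W=\Gamma_2$ in $x$ and in $t$. In the notation of Lemma 4, this gives
$$z=i\int_0^tP_K\mathcal E\,dt',\qquad y=-iJ_K\mathcal E .$$
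The function $z$ is bounded in $F^p$ and has spectrum in $[-2K,2K]$. So Lemma 4 and (2) imply
$$\|\mathcal E(t)\|_{F^p}\le C(R)K^{-1/p}\|\mathcal E(t)\|_{F^p}+C_u\|z(t)\|_{F^p}.$$
Only $C_u$ depends on higher norms of $u$. Absorb the first term on the right and apply Gronwall's inequality. We get $\mathcal E=0$ and $z=0$. Thus $u$ is a regular solution and $u=\phi+W_x$.

For general $\phi$, take $\phi_n=P_n\phi$. Its primitive is $\Phi_n=\Phi-J_n\phi+(J_n\phi)(0)$, so $\Phi_n-\Phi\to0$ in $B_1$ by Lemma 5. Therefore $g_n^{\pm1}\to g^{\pm1}$ in $B_1$, and $[\phi_n]_p\le R+1$ for large $n$.

The fixed points then converge in $Z\times B_1$. Hence $u_n\to u$ in $C_tF^{s,p}$ and in $L^2_{\rm loc}$. It follows that $u$ solves (1) and $u=\phi+W_x$. If $p=2$, then $|u|\lesssim|v|\in L^{12}_tL^3_x$.

### 4.5. Dependence on the data

**End of the proof of Theorem 2.** Let $\phi_n\to\phi$ in $F^{s,p}$, with $[\phi_n]_p,[\phi]_p\le R$. One weight serves for all these data.

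We have $P_1(\Phi_n-\Phi)\to0$ in $C^\infty_{\rm loc}$, and $J_1(\phi_n-\phi)\to0$ in the algebra $\mathcal FL^1(w\,d\xi)\subset B_1$. Hence $\zeta(g_n^{\pm1}-g^{\pm1})\to0$ in that algebra for every $\zeta\in C_c^\infty(\mathbb R)$.

Test functions are dense in $F_w$, $Y_q$ and $Z$. By (6) and Lemma 5, multiplication by $g_n^{\pm1}$ therefore converges strongly to multiplication by $g^{\pm1}$, as an operator on $F_w$, on $Y_q$, and from $Z$ to $B_p\cap C_bF_w$. The same holds for the conjugates.

Consequently $\Gamma^{(n)}(v,W)\to\Gamma(v,W)$ at the fixed point $(v,W)$ belonging to $\phi$. The contraction property gives
$$\|(v_n,W_n)-(v,W)\|\le2\|\Gamma^{(n)}(v,W)-\Gamma(v,W)\|\to0 .$$
Thus $u_n\to u$ in $C_tF^{s,p}$. ∎

**Proof of Theorem 1 for $s\ge0$.** On a ball of $X^{s,p}$, the quantity $[\phi]_p$ is bounded and one weight serves for all data. The decomposition $\Phi=P_1\Phi+J_1\phi$ gives $\|\Phi\|_{B_1}\lesssim_s\|\phi\|_{X^{s,p}}$. So $(\phi,g,g^{-1})$ is a Lipschitz function of $\phi$, and hence so is $(u,W)\in C_tF^{s,p}\times C_tA$.

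Since $\Phi+W(t)$ is a primitive of $u(t)$, the flow is Lipschitz in $X^{s,p}$. Since $W(t)\in A$ vanishes at infinity, the flow preserves $X^s$ when $p=2$. ∎

## 5. Proof of Theorem 1 for $-1/p<s<0$

### 5.1. Well-posedness when $\mu=0$

Let $D(t)$ have symbol $(e^{-it\xi^2/2}-1)/(i\xi)$. For $|t|\le1$ and $0\le\vartheta\le1$, this symbol is $O(|t|^\vartheta\langle\xi\rangle^{2\vartheta-1})$. If $\lambda=0$, the solution is $\phi+\partial_xD(t)\phi$, with $D(t)\phi\in C_tF^{s+1,p}\subset C_tA$. So assume $\lambda\ne0$.

For $1/p'<r\le s+1$, the space $F^{r,p}$ embeds in $A$, and
$$\|f_1f_2\|_{F^{r,p}}\le\|f_1\|_A\|f_2\|_{F^{r,p}}+\|f_1\|_{F^{r,p}}\|f_2\|_A, \tag{7}$$
because $\langle\xi\rangle^r$ is subadditive.

Write $g^{\pm1}=h_\pm e^{\pm2\lambda J_1\phi}$ as in Lemma 7. We have $J_1\phi\in F^{s+1,p}$, and $P_1\Phi\in B_1$ for the weight $(1+|\xi|)^r$. So $g^{\pm1}$ are multipliers of each such $F^{r,p}$. Moreover,
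$$f:=\partial_x(g^{-1})=-2\lambda h_-P_1\phi+\partial_x\big[h_-(e^{-2\lambda J_1\phi}-1)\big]\in F^{s,p}.$$
These multipliers and $f$ are bounded Lipschitz functions of $\phi$ on each ball of $X^{s,p}$. The same is then true of
$$b(t)=g\,D(t)f\in C([-1,1];F^{s+1,p}).$$

Choose $\vartheta>0$ with $r=s+1-2\vartheta>1/p'$. Then $\|b(t)\|_A\le C|t|^\vartheta\le1/2$ for $|t|\le T$, where $T$ depends only on the ball. By (7), the power series for
$$W=-\frac1{2\lambda}\log(1+b)$$
converges in $C_tF^{s+1,p}\subset C_tA$ and is Lipschitz in $\phi$. Hence $u=\phi+W_x$ is Lipschitz with values in $C_tX^{s,p}$, and $X^s$ is preserved when $p=2$.

It remains to check the equation. The function $\psi=g^{-1}(1+b)=g^{-1}+D(t)f$ is bounded and bounded away from zero. It satisfies $\mathcal L\psi=0$ and $\psi_x=S(t)f$.

If $\phi\in\bigcap_kF^{k,p}$, then $u=-\psi_x/(2\lambda\psi)$ lies in $C_tH^k$ for all $k$. With $U=\Phi+W$, the identity
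$$0=\mathcal Le^{-2\lambda U}=-2\lambda\psi\,(\mathcal LU-\lambda U_x^2)$$
shows that $u$ solves (1).

For general $\phi$, approximate by $P_n\phi$. Then $\psi_n\to\psi$ uniformly and $\partial_x\psi_n\to\psi_x$ in $L^2_{\rm loc}$. So $u_n\to u$ in $L^2_{\rm loc}$, and $u$ is a solution. ∎

### 5.2. Failure of uniform continuity when $\mu\ne0$

Let $E=A\cap F^p$. This is a Banach algebra on which $S(t)$ is isometric. The nonlinearity in (4) is Lipschitz on bounded sets of pairs $(v,U)\in E\times E$. By Theorem 2, a solution with Schwartz datum continues as long as $(v,U)$ stays bounded there. Any primitive of $\phi$ may be used as $U(0)$ in (4).

**Step 1: a high-frequency limit.** Let $f\in\mathcal S$, and let $q$ solve $\mathcal Lq=|\mu|^2|q|^2q$ with $q(0)=f$. Put
$$\theta=Nx-\tfrac12N^2t,\qquad q_N=e^{i\theta}q(t,x-Nt),\qquad \Phi_N=\frac{e^{iNx}f}{iN}.$$
Let $u_N$ solve (1) with datum $\phi_N=\Phi_N'$. We claim that, for each fixed $t_0$ and all large $N$, $u_N$ exists on $[0,t_0]$ and
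$$\|u_N-q_N\|_{C([0,t_0];E)}\to0\qquad(N\to\infty). \tag{8}$$

Compare $(v,U)$ with $(q_N,0)$. The initial difference is $O(1/N)$ in $E\times E$. The errors made by $(q_N,0)$ in (4) have the form $e^{ik\theta}h(t,x-Nt)$, where $k\in\{-1,0,2\}$ and $h\in C^1_t\mathcal S$.

At frequency $kN+\eta$, the Duhamel integral of such an error has Fourier transform of modulus
$$\Big|\int_0^te^{it'\Omega}\hat h(t',\eta)\,dt'\Big|\lesssim\langle\eta\rangle^{-2}\langle\Omega\rangle^{-1},\qquad \Omega=\tfrac12k(k-1)N^2+(k-1)N\eta+\tfrac12\eta^2 .$$
For $\eta\ne0$ we have $|\Omega|\to\infty$. By dominated convergence, these Duhamel integrals tend to zero in $C([0,t_0];E)$. Gronwall's inequality and continuation give (8).

**Step 2: separating two NLS solutions.** Fix $0<\delta<1$. Put $b_1=1$, $b_2=1+\delta$ and $f_j=ab_j\chi$, and let $q_j$ be the corresponding NLS solutions. The function $a^{-1}q_j(\tau/a^2,x)$ solves
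$$iq_\tau+\frac1{2a^2}q_{xx}=|\mu|^2|q|^2q.$$
By Gronwall's inequality in $E$, it converges as $a\to\infty$ to $b_j\chi\exp(-i\tau|\mu|^2b_j^2\chi^2)$.

Choose $\tau_0$ with $\tau_0|\mu|^2(b_2^2-b_1^2)=\pi$. At $\tau=\tau_0$, the two limits differ on $[-1,1]$ by a constant of modulus at least $2$. Test against a fixed bump supported there. For a sufficiently large $a$, now fixed, and $t_0=\tau_0/a^2$, we obtain
$$\|q_1(t_0)-q_2(t_0)\|_{F^p}\ge ca,$$
with $c>0$ independent of $\delta$.

**Step 3: rescaling.** Given $\rho>0$, choose $\nu$ by $\nu^{s+1/p}N^s=\rho/a$. Since $-1/p<s<0$, we have $\nu\to\infty$ as $N\to\infty$.

Scaling preserves $\|\Phi_N\|_A=O(1/N)$, and $\widehat{\phi^\nu}(\xi)=\hat\phi(\xi/\nu)$. Therefore, for each fixed $f$,
$$\|\phi_N^\nu\|_{X^{s,p}}\le\nu^{s+1/p}N^{-1}\big\||\xi|^{1+s}\hat f(\xi-N)\big\|_p+o(1)=\frac\rho a\|f\|_{F^p}+o(1).$$
Apply this to $f_1$, $f_2$ and $f_1-f_2$. For large $N$, the two rescaled data have norm at most $C\rho$ and distance at most $C\rho\delta$.

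At time $t_0/\nu^2$, restrict the $F^{s,p}$ norm to $|\xi|\le2\nu N$. By (8), the two rescaled solutions are then at distance at least
$$\langle2\nu N\rangle^s\nu^{1/p}(ca-o(1))\ge c'\rho .$$
The constants $C,c'$ are independent of $\rho$ and $\delta$, and $t_0/\nu^2\to0$. This rules out uniform continuity. The data are Schwartz, so the conclusion also holds in $X^s$. Theorem 1 is proved. ∎

## 6. Proof of Theorem 3

Now $\ell(z)=\mu\bar z-\bar\mu z$ is purely imaginary. For regular solutions, (4) becomes
$$\mathcal Lv=|\mu|^2|v|^2v,\qquad |u|=|v|.$$
Thus $q(t,x)=\bar\mu v(2t,x)$ solves the equation in (HKV) and (DZ).

The $L^2$ norm of $u$ is conserved, and it controls $[u(t)]_2$. Iterating Theorem 2 gives global well-posedness in $H^s$ for $s\ge0$. If $\phi$ is Schwartz, then $v$ is a Schwartz solution.

We will also use $\psi=e^{\bar\mu U}$. Since $\bar\mu Q(u)=|\mu|^2|u|^2-\frac12\bar\mu^2u^2$, a direct computation gives
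$$e^{\ell(U)}=\bar\psi/\psi,\qquad \psi_x=\bar\mu v\bar\psi,\qquad \mathcal L\psi=|\mu|^2|v|^2\psi. \tag{9}$$

### 6.1. Well-posedness for $-1/2<s<0$

Fix $1/2<r<s+1$ and put $\|m\|_{H^r_{\rm ul}}=\sup_j\|m\|_{H^r(j,j+3)}$. We write $C_TE$ for $C([-T,T];E)$. The Sobolev product estimate and a partition of unity give
$$\|mf\|_{H^s}\lesssim\|m\|_{H^r_{\rm ul}}\|f\|_{H^s}. \tag{10}$$
Approximating by functions with compact spatial support, we also obtain the following.

$(*)$ *If $m_n$ is bounded in $L^\infty_tH^r_{\rm ul}$ and converges in $C_TH^r_{\rm loc}$, and $f_n$ converges in $C_TH^s$, then $m_nf_n$ converges in $C_TH^s$.*

**Step 1: bounds for the gauge and its inverse.** Let $U_x=u$ and $m=e^{\pm\ell(U)}$. Then $|m|=1$ and $|m(x)-m(x')|\lesssim|U(x)-U(x')|$. The Gagliardo formula for the $H^{s+1}$ norm, together with $U=P_1U+J_1u$, gives
$$\|m\|_{H^{s+1}_{\rm ul}}\lesssim1+\|u\|_{H^s}.$$
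Interpolating with $|m|=1$ yields
$$\|m\|_{H^r_{\rm ul}}\lesssim(1+\|u\|_{H^s})^{\vartheta},\qquad \vartheta=\frac r{s+1}<1. \tag{11}$$
By (10), $\|u\|_{H^s}\lesssim(1+\|u\|_{H^s})^\vartheta\|v\|_{H^s}$. Since $\vartheta<1$, a bound on $\|v\|_{H^s}$ implies a bound on $\|u\|_{H^s}$.

**Step 2: convergence of the gauged solutions.** Let Schwartz functions $\phi_n$ converge to $\phi$ in $H^s$. Then $\Phi_n\to\Phi$ in $H^{s+1}_{\rm loc}$. By (11) and $(*)$, the data $v_n(0)=e^{-\ell(\Phi_n)}\phi_n$ converge in $H^s$. By (HKV), $v_n$ converges to some $v$ in $C_TH^s\cap L^2_{\rm ul}$.

By Step 1 and $|u_n|=|v_n|$, the sequence $u_n$ is bounded in the same space. Formula (3) with $K=1$ gives
$$\|U_n-\Phi_n\|_{L^\infty_{t,x}}\lesssim_T\|u_n\|_{C_TH^s}+\|u_n\|_{L^2_{\rm ul}}^2. \tag{12}$$
Hence $U_n$, $\psi_n$ and $\psi_n^{-1}$ are bounded in $C_TH^{s+1}_{\rm loc}$.

**Step 3: convergence of the gauge factors.** Consider the Wronskian $\omega=\operatorname{Im}(\bar\psi_n\psi_k)$, and put $\beta=\bar\mu(v_k-v_n)\bar\psi_n\bar\psi_k$. From (9),
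$$\omega_x=\operatorname{Im}\beta,\qquad \omega_t=\tfrac12\partial_x\operatorname{Re}\beta+|\mu|^2(|v_n|^2-|v_k|^2)\operatorname{Re}(\bar\psi_n\psi_k).$$
As $n,k\to\infty$, Step 2 shows that $\beta\to0$ in $C_TH^s_{\rm loc}$ and that the last term tends to zero in $L^1_{\rm loc}$. Also $\omega(0)\to0$ locally uniformly.

The second identity therefore gives $\int\chi\,\omega(t)\,dx\to0$, uniformly in $t$. Together with the first, this gives $\omega\to0$ in $C_TH^{s+1}_{\rm loc}$. Since
$$e^{\ell(U_n)}-e^{\ell(U_k)}=\frac{2i\omega}{\psi_n\psi_k},$$
the gauge factors converge in $C_TH^{s+1}_{\rm loc}$.

**Step 4: conclusion.** By (11) and $(*)$, $u_n=e^{\ell(U_n)}v_n$ converges in $C_TH^s$.

It also converges in $L^2_{\rm ul}$. Indeed, the unimodular factors converge locally uniformly. Moreover $\|v\|_{L^2([-T,T]\times[j,j+1])}\to0$ as $|j|\to\infty$, since $v$ is an $L^2_{\rm ul}$ limit of Schwartz solutions. So the limit $u$ solves (1).

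By (3), estimated as in (12), the functions $U_n-\Phi_n$ converge in $C_TC_0(\mathbb R)$.

These conclusions hold for every $H^s$-convergent sequence of Schwartz data. Hence $\phi\mapsto(u,U-\Phi)$ has a unique continuous extension
$$H^s\to C_TH^s\times C_TC_0(\mathbb R).$$
Continuity of the second component gives the assertion about $X^s$. It does so for $s\ge0$ as well, because then $H^s\subset H^{-1/4}$. This proves (a). ∎

### 6.2. Ill-posedness for $s\le-1/2$

Take any nonzero real $a\in C_c^\infty((0,1))$, and define $\phi=\Phi'$ by $\bar\mu\Phi=a+ia'$. By (9) and direct differentiation, the equation $\psi'=\bar\mu v(0,x)\bar\psi$ has the solutions
$$\psi_1=e^{a+ia'},\qquad \psi_2=\psi_1\Big(ie^{-2a}+2\int_{-\infty}^xa''e^{-2a}\Big).$$
Its transfer map sends $1$ to $1$, and $i$ to $i+4\int(a')^2e^{-2a}$. It is not complex-linear, so the reflection coefficient does not vanish at $0$. By (DZ), there are $c,C>0$ such that
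$$|u(t,x)|^2\ge c/t\qquad\text{for }t\ge C(1+|x|). \tag{13}$$

For $t\ge1$ and $t^{2/3}\le L\le t$, let
$$\zeta(x)=\int_{-\infty}^x\big(L^{-1}\chi(y/L)-t^{-1}\chi(y/t)\big)dy .$$
This function is uniformly bounded and supported in $[-2t,2t]$. It satisfies $\|\zeta''\|_2\lesssim L^{-3/2}\le1/t$. Testing (1) against it gives
$$\int(u(t)-\phi)\zeta\,dx=\frac i2\int_0^t\!\!\int u\,\zeta''\,dx\,dt'+i\int_0^t\!\!\int Q(u)\,\zeta'\,dx\,dt'.$$

By $L^2$ conservation, the first term on the right is $O(1)$. So is the contribution of $t^{-1}\chi(x/t)$ to the second. For the remaining contribution, use $\operatorname{Re}(\bar\mu Q(u))\ge\frac12|\mu|^2|u|^2$, and apply (13) on $|x|\le L$, $2CL\le t'\le t$. We obtain
$$\Big|\int u(t)\zeta\,dx\Big|\ge c_1\log(t/L)-C_1. \tag{14}$$
For any $\nu>0$, the integral in (14) equals $\int u^\nu(t/\nu^2,x)\,\zeta(\nu x)\,dx$.

**The case $s<-1/2$.** Fix the ratio $t/L$ so large that the right side of (14) is at least $1$, and let $\nu=L\to\infty$. Then $\zeta(\nu x)$ is a fixed test function. So $\|u^\nu(t/\nu^2)\|_{H^s}\gtrsim1$, while $t/\nu^2\to0$. On the other hand,
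$$\|\phi^\nu\|_{H^s}\le\|\Phi(\nu\,\cdot)\|_{H^{s+1}}\to0,$$
since $s+1<1/2$.

**The case $s=-1/2$.** Take $L=t^{2/3}$ and $\nu=t\to\infty$. The function $\zeta(\nu x)$ is bounded and supported in $[-2,2]$, and
$$\|\zeta(\nu\,\cdot)\|_{\dot H^{1/2}}^2\lesssim\int\frac{|\hat\chi(L\xi)-\hat\chi(t\xi)|^2}{|\xi|}\,d\xi\lesssim\log t .$$
So (14) gives $\|u^\nu(1/t)\|_{H^{-1/2}}\gtrsim\sqrt{\log t}\to\infty$. Meanwhile $\|\phi^\nu\|_{H^{-1/2}}\le\|\Phi\|_{\dot H^{1/2}}$, which is as small as we like if $a$ is chosen small.

In both cases the solution map is discontinuous at $0$. This proves (b). ∎
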